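\documentclass[11pt, reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks, linkcolor=black, citecolor=blue]{hyperref}
\numberwithin{equation}{section}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\HSC}{\operatorname{HSC}}

\title{Constant Second Mixed Curvature in Even Dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Compact non-K\"ahler manifolds with a Hermitian metric of non-zero constant second
mixed curvature are constructed in every complex dimension $4r+2$, $r \geq 1$. This
disproves the conjecture of W.~Chen and Tang in even dimensions. The conjecture holds
for surfaces, and the counterexamples known previously are all odd-dimensional. The
construction rests on a class of metrics with skew-symmetric Christoffel symbols, for
which the curvature condition reduces to one scalar equation. The same reduction is
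used to show that Schur's lemma fails for the second mixed curvature on $\mathbf{P}^n$
for every $n \geq 3$.
\end{abstract}

\maketitle

\section{Introduction and Main Results}

A Hermitian manifold $(X,g)$ has \textit{constant holomorphic sectional curvature} if
the function
$$\HSC_g(v) \ := \ \frac{1}{|v|_g^4}\, R(v,\bar v,v,\bar v), \hspace{1cm}
0 \neq v \in T^{1,0}X,$$
is constant, where $R$ is the curvature of the Chern connection. An old conjecture
asserts that if $X$ is compact and the constant is non-zero, then $g$ is K\"ahler. It
was proved for surfaces by Balas--Gauduchon \cite{BG} and
Apostolov--Davidov--Mu\v{s}karov \cite{ADM}, for threefolds by Qin--Tian \cite{QT}, and
recently in all dimensions by Wang--Zheng \cite{WZ}.

One may ask whether this rigidity survives the addition of a Ricci term. The Chern
curvature has four Ricci contractions $\Ric_g^{(k)}$, $1 \leq k \leq 4$, and each gives
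a \textit{$k$th mixed curvature}
$$\mathcal{C}^{(k)}_{\alpha,\beta}(v) \ := \
\alpha\, \frac{\Ric_g^{(k)}(v,\bar v)}{|v|_g^2} + \beta \HSC_g(v),
\hspace{1cm} \alpha,\beta \in \mathbf{R}.$$
For K\"ahler metrics, all four agree with the mixed curvature of Chu--Lee--Tam
\cite{CLT}. Extending a conjecture of Tang for $k=1$, W.~Chen and Tang conjectured that
a compact Hermitian manifold of dimension $n \geq 2$ with
$\mathcal{C}^{(k)}_{\alpha,\beta} \equiv c$, where $\beta \neq 0$ and $c \neq 0$, is
K\"ahler (see \cite[Conjecture B]{CT}). Tang--Wang \cite{TW} verified this for locally
conformally K\"ahler metrics, and it is known for all surfaces. S.~Chen and Tang
\cite{CT} proved it in every dimension for $k=1,3,4$. For $k=2$, they found
counterexamples on elliptic bundles over $\mathbf{P}^m \times \mathbf{P}^m$. The two
factors have the same dimension, so these manifolds have odd dimension $2m+1$. This left
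the conjecture undecided for $k=2$ in every even dimension $n \geq 4$.

The first main theorem shows that the affirmative answer for surfaces does not extend to
higher even dimensions.

\subsection*{Theorem 1.1}
For every integer $r \geq 1$, there is a compact complex manifold $X$ of dimension
$n = 4r+2$ with a Hermitian metric $g$ such that
$$\mathcal{C}^{(2)}_{1,2r} \ \equiv \ 1.$$
The manifold $X$ is diffeomorphic to the product of $S^3$ with a $T^{8r}$--bundle over
$S^1$, and $H_1(X,\mathbf{Z}) = \mathbf{Z}$. In particular, $X$ admits no K\"ahler
metric.\\

Combined with \cite[Theorem 1.2]{CT}, this shows that the conjecture fails for $k=2$ in
every dimension $n \geq 3$ that is not divisible by $4$. We do not settle the dimensions
divisible by $4$. Proposition 3.3 shows that the local models used here cannot reach
them.

Theorem 1.1 is obtained from a general local statement. Let us call a Hermitian metric
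$h$ on an open subset of $\mathbf{C}^n$ \textit{skew} if, in the standard coordinates,
\begin{equation}\label{Skew}
\partial_i h_{k\bar\ell} + \partial_k h_{i\bar\ell} \ = \ 0, \hspace{1cm}
1 \leq i,k,\ell \leq n.
\end{equation}
For an arbitrary Hermitian metric, \eqref{Skew} can be arranged at one point by a change
of coordinates \cite[Lemma 2.9]{ST}. We require it at every point. In the conformal
class of such a metric, the overdetermined system
$\mathcal{C}^{(2)}_{1,m} \equiv c$ can be reduced to a single equation.

\subsection*{Theorem 1.2}
Let $h$ be a skew metric on an open subset of $\mathbf{C}^n$, and let $m \neq 0$ be a
real number. Set
$$\varphi \ := \ \frac{1}{m} \log \det (h_{k\bar\ell}), \hspace{1cm}
g \ := \ e^{-\varphi} h.$$
Then, for all non-zero $(1,0)$--vectors $v$, the metric $g$ satisfies
\begin{equation}\label{MainIdentity}
\mathcal{C}^{(2)}_{1,m}(v) \ = \ \Delta_g \varphi,
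\end{equation}
where $\Delta_g := g^{i\bar j}\partial_i\partial_{\bar j}$. Its torsion $(1,0)$--form is
$\eta = (2m-n+1)\,\partial\varphi$.\\

To prove Theorem 1.1, we need a skew metric for which the right-hand side of
\eqref{MainIdentity} is a non-zero constant and $g$ has a compact quotient. We build it
over a Hopf surface from two kinds of fibers. The first is a quaternionic vector space
whose complex structure varies over the base, as in the torus fibrations of Blanchard
\cite{Blanchard} and Sommese \cite{Sommese}. The second is a flat complex vector space.
The Hopf dilation contracts one and expands the other, and a hyperbolic integer matrix
lets us compactify the two together. This last device is the one used by
Matveev--Nikolayevsky \cite{MN} to construct cocompact groups of homotheties of
Riemannian manifolds with a flat factor.

The last main theorem concerns metrics whose mixed curvature is \textit{pointwise
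constant}, that is, a function on $X$ (see \cite[\S 1.4]{CT} for earlier work on this
condition). Here there is no restriction on the dimension modulo $4$.

\subsection*{Theorem 1.3}
For every $n \geq 3$, there are balanced non-K\"ahler metrics on $\mathbf{P}^n$,
arbitrarily $\mathcal{C}^\infty$--close to the Fubini--Study metric, for which
$\mathcal{C}^{(2)}_{1,(n-1)/2}$ is pointwise constant, positive, and not constant.

\section{Skew Metrics}

In local holomorphic coordinates, the Christoffel symbols, torsion, and curvature of the
Chern connection of a Hermitian metric $g$ are
$$\Gamma_{ik}^p \ = \ g^{p\bar\ell}\partial_i g_{k\bar\ell}, \hspace{1cm}
T_{ik}^p \ = \ \Gamma_{ik}^p - \Gamma_{ki}^p, \hspace{1cm}
R_{i\bar j k\bar\ell} \ = \ - g_{p\bar\ell}\,\partial_{\bar j}\Gamma_{ik}^p,$$
where repeated indices are summed. We write $|v|_g^2 = g_{i\bar j}v^i\bar v^j$, and we
follow \cite{CT} in setting
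\begin{align*}
\Ric^{(1)}_{i\bar j} &= g^{k\bar\ell}R_{i\bar jk\bar\ell}, &
\Ric^{(2)}_{k\bar\ell} &= g^{i\bar j}R_{i\bar jk\bar\ell}, \\
\Ric^{(3)}_{i\bar\ell} &= g^{k\bar j}R_{i\bar jk\bar\ell}, &
\Ric^{(4)}_{k\bar j} &= g^{i\bar\ell}R_{i\bar jk\bar\ell}.
\end{align*}
Recall that $\Gamma_{ik}^k = \partial_i \log\det g$, so that
$\Ric^{(1)}_{i\bar j} = -\partial_i\partial_{\bar j}\log\det g$. The torsion
$(1,0)$--form is $\eta := T_{ik}^k\,dz_i$, and $g$ is \textit{balanced} if $\eta=0$. We
identify a Hermitian form with its quadratic form. For $(1,0)$--forms $a$ and $b$, the
symbols $|a|^2$ and $a\bar b$ denote the functions $v \mapsto |a(v)|^2$ and
$v \mapsto a(v)\overline{b(v)}$.

We begin with the curvature of a skew metric.

\subsection*{Lemma 2.1}
Let $h$ be a skew metric. Then
\begin{equation}\label{SkewCurvature}
R_{i\bar jk\bar\ell} \ = \ -R_{k\bar ji\bar\ell} \ = \ -R_{i\bar\ell k\bar j}.
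\end{equation}
In particular, $\HSC_h \equiv 0$ and $\Ric_h^{(2)} = \Ric_h^{(1)}$. Moreover, the torsion
$(1,0)$--form of $h$ is $2\,\partial\log\det h$.

\begin{proof}
By \eqref{Skew}, we have $\Gamma_{ik}^p = -\Gamma_{ki}^p$ on an open set. Applying
$\partial_{\bar j}$ gives the first equality in \eqref{SkewCurvature}. The second follows
from it, since $\overline{R_{i\bar jk\bar\ell}} = R_{j\bar i\ell\bar k}$. Skew-symmetry
in $i,k$ gives $R(v,\bar v,v,\bar v)=0$. The two skew-symmetries together give
$R_{i\bar jk\bar\ell} = R_{k\bar\ell i\bar j}$, and hence
$\Ric_h^{(2)} = \Ric_h^{(1)}$. Finally,
$T_{ik}^k = 2\Gamma_{ik}^k = 2\,\partial_i\log\det h$.
\end{proof}

Skew metrics are Hermitian analogues of the Killing tensors of Euclidean space, and they
can be produced in the same way. By a \textit{Killing form} on $\mathbf{C}^n$, we mean a
linear combination, with constant complex coefficients, of the forms $dz_i$ and
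$z_i\,dz_j - z_j\,dz_i$.

\subsection*{Lemma 2.2}
Let $a^1,\dots,a^N$ be Killing forms, and let $(M_{\mu\bar\nu})$ be a constant Hermitian
matrix, of any signature. Then
$h := \sum_{\mu,\nu} M_{\mu\bar\nu}\,a^\mu\overline{a^\nu}$ is a skew metric on the open
set where it is positive definite.

\begin{proof}
Write $a^\mu = a^\mu_k\,dz_k$. The coefficients are holomorphic and satisfy
$\partial_i a^\mu_k + \partial_k a^\mu_i = 0$. Therefore
$\partial_i h_{k\bar\ell} = \sum_{\mu,\nu} M_{\mu\bar\nu}\,(\partial_i a^\mu_k)\,
\overline{a^\nu_\ell}$ is skew-symmetric in $i,k$.
\end{proof}

\subsection*{Example 2.3}
The metric $h = |dz|^2 + \sum_{i<j}|z_i\,dz_j - z_j\,dz_i|^2$ on $\mathbf{C}^n$,
$n \geq 2$, is skew. It therefore has vanishing holomorphic sectional curvature (cf.\ the
non-compact examples of Chen--Chen--Nie \cite{CCN}). Here
$\det h = (1+|z|^2)^{n-1}$. For $m=(n-1)/2$, the metric $g$ in Theorem 1.2 is the
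Fubini--Study metric, with $\HSC_g = 2$ and $\Ric_g = (n+1)g$, and both sides of
\eqref{MainIdentity} equal $2n$.

\subsection*{Proof of Theorem 1.2}
The Christoffel symbols of $g = e^{-\varphi}h$ and $h$ are related by
\begin{equation}\label{Conformal}
\Gamma(g)_{ik}^p \ = \ \Gamma(h)_{ik}^p - \varphi_i\,\delta_k^p.
\end{equation}
Hence,
$$R(g)_{i\bar jk\bar\ell} \ = \ e^{-\varphi}R(h)_{i\bar jk\bar\ell}
+ \varphi_{i\bar j}\,g_{k\bar\ell}.$$
By Lemma 2.1 and the definition of $\varphi$, the metric $h$ has $\HSC_h = 0$, and both
$\Ric_h^{(1)}$ and $\Ric_h^{(2)}$ have components $-m\varphi_{i\bar j}$. Evaluating the
last display on $(v,\bar v,v,\bar v)$, and taking its two traces with respect to $g$, we
obtain
\begin{eqnarray}
\HSC_g(v) &=& \frac{\varphi_{i\bar j}v^i\bar v^j}{|v|_g^2}, \label{HSCFormula}\\
(\Ric_g^{(1)})_{i\bar j} &=& (n-m)\,\varphi_{i\bar j}, \label{Ric1Formula}\\
(\Ric_g^{(2)})_{i\bar j} &=& (\Delta_g\varphi)\,g_{i\bar j} - m\,\varphi_{i\bar j}.
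\label{Ric2Formula}
\end{eqnarray}
Equations \eqref{HSCFormula} and \eqref{Ric2Formula} give \eqref{MainIdentity}. From
\eqref{Conformal} and Lemma 2.1, the torsion $(1,0)$--form of $g$ is
$2\,\partial\log\det h - (n-1)\,\partial\varphi = (2m-n+1)\,\partial\varphi$.
\hfill $\Box$

\section{Proof of Theorem 1.1}

Let $\langle u,v\rangle := u_1\bar v_1 + u_2\bar v_2$ on $\mathbf{C}^2$, and let
$\mathsf{j}(z_1,z_2) := (-\bar z_2,\bar z_1)$. We realize the quaternions as
$$\mathbf{H} \ := \ \left\{ x = \begin{pmatrix} a & -\bar b \\ b & \bar a \end{pmatrix}
\ : \ a,b \in \mathbf{C} \right\}, \hspace{1cm} |x|^2 \ := \ |a|^2+|b|^2.$$
Every $x \in \mathbf{H}$ commutes with $\mathsf{j}$ and satisfies $|xu| = |x|\,|u|$ for
all $u \in \mathbf{C}^2$. For $z \neq 0$, the map $x \mapsto xz$ is therefore a
real-linear isomorphism $\mathbf{H} \to \mathbf{C}^2$. Hence there is a unique smooth map
$x : (\mathbf{C}^2\setminus\{0\})\times\mathbf{C}^2 \to \mathbf{H}$ such that
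$$x(z,\zeta)\,z \ = \ \zeta.$$
We introduce the $\mathbf{C}^2$--valued $(1,0)$--form
$$\theta \ := \ d\zeta - x(z,\zeta)\,dz,$$
together with the Killing forms $\sigma_z := z_1\,dz_2 - z_2\,dz_1$ and
$\sigma_\zeta := \zeta_1\,d\zeta_2 - \zeta_2\,d\zeta_1$.

The form $\theta$ is not holomorphic. The key point is that $|z|^2|\theta|^2$ is
nevertheless a Hermitian combination of Killing forms, with an indefinite coefficient
matrix.

\subsection*{Lemma 3.1}
On $(\mathbf{C}^2\setminus\{0\})\times\mathbf{C}^2$, we have
\begin{equation}\label{QuaternionIdentity}
|z|^2\,|\theta|^2 \ = \ \sum_{i,k=1}^2 |z_i\,d\zeta_k - \zeta_k\,dz_i|^2
\ - \ 2\operatorname{Re}\left(\sigma_z\,\overline{\sigma_\zeta}\right).
\end{equation}

\begin{proof}
Fix $(z,\zeta)$, write $x = x(z,\zeta)$, and evaluate both sides on a vector
$(u,v) \in \mathbf{C}^2\times\mathbf{C}^2$. The vectors $z$ and $\mathsf{j}z$ are
orthogonal and have the same length, so
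$|z|^2u = \langle u,z\rangle z + \langle u,\mathsf{j}z\rangle\,\mathsf{j}z$. Since
$xz=\zeta$ and $x\,\mathsf{j}z = \mathsf{j}\zeta$, it follows that
$$|z|^2\,xu \ = \ \langle u,z\rangle\,\zeta
+ \langle u,\mathsf{j}z\rangle\,\mathsf{j}\zeta.$$
We also have $|z|\,|xu| = |\zeta|\,|u|$. Therefore,
\begin{eqnarray*}
|z|^2\,|v-xu|^2 &=& |z|^2|v|^2 + |\zeta|^2|u|^2
- 2\operatorname{Re}\big(\langle u,z\rangle\langle\zeta,v\rangle\big)\\
&& \hspace{2cm} - \ 2\operatorname{Re}\big(\langle u,\mathsf{j}z\rangle\,
\overline{\langle v,\mathsf{j}\zeta\rangle}\big).
\end{eqnarray*}
The first line on the right-hand side is the expansion of
$\sum_{i,k}|z_iv_k - \zeta_ku_i|^2$. In the second line,
$\langle u,\mathsf{j}z\rangle = z_1u_2 - z_2u_1$ and
$\langle v,\mathsf{j}\zeta\rangle = \zeta_1v_2 - \zeta_2v_1$. This is
\eqref{QuaternionIdentity}.
\end{proof}

For integers $r \geq 1$ and $s \geq 0$, consider the domain
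$$Y_{r,s} \ := \ (\mathbf{C}^2\setminus\{0\})\times(\mathbf{C}^2)^r\times\mathbf{C}^s
\ \subset \ \mathbf{C}^n, \hspace{1cm} n = 2+2r+s,$$
with coordinates $(z,\zeta^1,\dots,\zeta^r,w)$. Set $x^a := x(z,\zeta^a)$ and
$\theta^a := d\zeta^a - x^a\,dz$, and define
\begin{equation}\label{Model}
g_{r,s} \ := \ \frac{|dz|^2}{|z|^2} + \sum_{a=1}^r|\theta^a|^2 + \frac{|dw|^2}{|z|^2}.
\end{equation}

\subsection*{Lemma 3.2}
The form $g = g_{r,s}$ is a Hermitian metric on $Y_{r,s}$ with
$\mathcal{C}^{(2)}_{1,2r} \equiv 1$ and $\eta = (2r-s-1)\,\partial\log|z|^2$. For
$p \in \mathbf{H}^r$, $q \in \mathbf{C}^s$, and $\lambda>0$, the maps
$$t_{p,q}(z,\zeta^a,w) \ := \ (z,\ \zeta^a + p^az,\ w+q), \hspace{1cm}
\gamma_\lambda(z,\zeta^a,w) \ := \ (\lambda z,\ \zeta^a,\ \lambda w)$$
are holomorphic isometries of $g$.

\begin{proof}
The components of $dz,\theta^1,\dots,\theta^r,dw$ are obtained from the coordinate
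coframe by a unipotent triangular matrix. Hence
$$h \ := \ |z|^2g \ = \ |dz|^2 + |z|^2\sum_{a=1}^r|\theta^a|^2 + |dw|^2$$
is positive definite, and $\det h = |z|^{4r}$. By Lemmas 3.1 and 2.2, the metric $h$ is
skew. Thus $g$ is the metric of Theorem 1.2 with $m=2r$ and $\varphi = \log|z|^2$. This
gives the formula for $\eta$, since $2m-n+1 = 2r-s-1$.

The Levi form of $\varphi$ is
$$\frac{|z|^2|dz|^2 - |\langle dz,z\rangle|^2}{|z|^4} \ = \ |\vartheta|^2, \hspace{1cm}
\vartheta \ := \ \frac{z_1\,dz_2 - z_2\,dz_1}{|z|^2}.$$
By \eqref{Model}, the forms $dz_1/|z|$ and $dz_2/|z|$ belong to a $g$--unitary coframe.
Hence $\vartheta$ has unit length, and $\Delta_g\varphi = 1$. Theorem 1.2 now gives
$\mathcal{C}^{(2)}_{1,2r}\equiv 1$. Explicitly, \eqref{HSCFormula} and
\eqref{Ric2Formula} read, for a unit vector $v$,
$$\HSC_g(v) \ = \ |\vartheta(v)|^2, \hspace{1cm}
\Ric_g^{(2)}(v,\bar v) \ = \ 1 - 2r\,|\vartheta(v)|^2.$$

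The maps $t_{p,q}$ and $\gamma_\lambda$ are complex affine automorphisms of $Y_{r,s}$.
The uniqueness in the definition of $x$ gives
\begin{equation}\label{ActionOnX}
x^a\circ t_{p,q} \ = \ x^a + p^a, \hspace{1cm}
x^a\circ\gamma_\lambda \ = \ \lambda^{-1}x^a.
\end{equation}
Therefore,
$$t_{p,q}^{\ast}\theta^a \ = \ d\zeta^a + p^a\,dz - (x^a+p^a)\,dz \ = \ \theta^a,
\hspace{0.8cm}
\gamma_\lambda^{\ast}\theta^a \ = \ d\zeta^a - \lambda^{-1}x^a\,\lambda\,dz
\ = \ \theta^a.$$
Both maps also preserve $|dz|^2/|z|^2$ and $|dw|^2/|z|^2$, so they preserve $g$.
\end{proof}

\subsection*{Proof of Theorem 1.1}
Take $s=2r$, so that $Y := Y_{r,2r}$ has dimension $4r+2$. The map
$(z,\zeta,w)\mapsto(z,x,w)$, where $x = (x^1,\dots,x^r)$, is a diffeomorphism
$$Y \ \cong \ (\mathbf{C}^2\setminus\{0\})\times\mathbf{H}^r\times\mathbf{C}^{2r}.$$
By \eqref{ActionOnX}, in these coordinates $t_{p,q}$ is the translation of $(x,w)$ by
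$(p,q)$, while
\begin{equation}\label{Dilation}
\gamma_\lambda(z,x,w) \ = \ (\lambda z,\ \lambda^{-1}x,\ \lambda w).
\end{equation}

Fix real-linear identifications $\mathbf{H}^r\cong\mathbf{R}^{4r}$ and
$\mathbf{C}^{2r}\cong\mathbf{R}^{4r}$. Let $\tau := (1+\sqrt5)/2$, and write
$\nu\mapsto\nu'$ for the Galois conjugation of $\mathbf{Z}[\tau]$, applied componentwise
to vectors. The vectors $(1,1)$ and $(\tau',\tau)$ form a basis of $\mathbf{R}^2$, so
$$\Lambda \ := \ \left\{ (\nu',\nu) \ : \ \nu\in\mathbf{Z}[\tau]^{4r} \right\}$$
is a lattice of full rank in $\mathbf{H}^r\times\mathbf{C}^{2r}$. Since $\tau\tau'=-1$,
the number $\lambda := \tau^2$ is a unit of $\mathbf{Z}[\tau]$ with
$\lambda' = \lambda^{-1}$. The linear map $A(x,w) := (\lambda^{-1}x,\lambda w)$ thus
sends $(\nu',\nu)$ to $((\lambda\nu)',\lambda\nu)$, and $A\Lambda=\Lambda$.

Let $G$ be the group generated by $\gamma_\lambda$ and the maps $t_{p,q}$ with
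$(p,q)\in\Lambda$. We have
$\gamma_\lambda t_{p,q}\gamma_\lambda^{-1} = t_{A(p,q)}$, so
$G = \Lambda\rtimes_A\mathbf{Z}$. The quotient $Y/\Lambda$ is diffeomorphic to
$S^3\times\mathbf{R}\times T^{8r}$, where $\log|z|$ is the coordinate on $\mathbf{R}$. By
\eqref{Dilation}, the map $\gamma_\lambda$ acts trivially on $S^3$, by a non-zero
translation on $\mathbf{R}$, and by $A$ on $T^{8r}$. Hence $G$ acts freely and properly
discontinuously on $Y$, and
$$X \ := \ Y/G$$
is diffeomorphic to the product of $S^3$ with the mapping torus of $A$. In particular,
$X$ is compact. By Lemma 3.2, the complex structure and the metric $g_{r,2r}$ descend to
$X$, and the quotient metric satisfies $\mathcal{C}^{(2)}_{1,2r}\equiv1$.

Since $Y$ is simply connected, $\pi_1(X) = G$ and
$H_1(X,\mathbf{Z}) = \mathbf{Z}\oplus\Lambda/(A-1)\Lambda$. On
$\Lambda\cong\mathbf{Z}[\tau]^{4r}$, the map $A-1$ is multiplication by the unit
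$\lambda-1=\tau$. Thus $H_1(X,\mathbf{Z})=\mathbf{Z}$. The first Betti number of $X$ is
odd, so $X$ carries no K\"ahler metric. \hfill $\Box$

\hfill

Lemma 3.2 provides local solutions in every dimension $n\geq4$. In even dimensions,
however, compactness forces the choice $s=2r$, however the quotient is formed.

\subsection*{Proposition 3.3}
Let $X$ be a compact Hermitian manifold of even dimension $n$ which is locally
holomorphically isometric to $(Y_{r,s},g_{r,s})$. Then $s=2r$, and hence
$n\equiv2 \pmod 4$.

\begin{proof}
Set $t := \log|z|$. Differentiating $x^az=\zeta^a$ gives $\theta^a = (dx^a)z$. The
Riemannian metric underlying \eqref{Model} is therefore
$$dt^2 + g_{S^3} + e^{2t}\sum_{a=1}^r|dx^a|^2 + e^{-2t}|dw|^2.$$
Its volume density is $e^{(4r-2s)t}$, so the gradient of $t$ has constant divergence
$4r-2s$. By Lemma 3.2, we have $\eta+\bar\eta = 2(2r-s-1)\,dt$. The coefficient is
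non-zero because $s = n-2-2r$ is even. Since $\eta$ is globally defined on $X$, so is
the gradient of $t$. Its divergence integrates to zero, and thus $s=2r$.
\end{proof}

\subsection*{Question 3.4}
Let $n$ be divisible by $4$. Is there a compact Hermitian manifold of dimension $n$ whose
metric is not K\"ahler and has $\mathcal{C}^{(2)}_{\alpha,\beta}\equiv c$ with
$\beta \neq 0$ and $c\neq0$?

\section{Pointwise Constant Mixed Curvature on Projective Space}

In this section we apply Theorem 1.2 with $m=(n-1)/2$, the value for which $g$ is
balanced. Let $n\geq2$, and let $B$ be a positive definite Hermitian form on
$\Lambda^2\mathbf{C}^{n+1}$. For $0\neq Z\in\mathbf{C}^{n+1}$, complete $Z$ to a basis
$Z,v_1,\dots,v_n$ and set
$$\delta_B(Z) \ := \
\frac{\det\big(B(Z\wedge v_i,\,Z\wedge v_j)\big)_{1\leq i,j\leq n}}
{|\det(Z,v_1,\dots,v_n)|^2}.$$
This is independent of the choice of the $v_i$. It is smooth and positive, and
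$\delta_B(tZ) = |t|^{2n-2}\delta_B(Z)$ for $t\in\mathbf{C}^{\ast}$. Replacing a local
holomorphic lift $Z$ by $fZ$ multiplies $Z\wedge dZ$ by $f^2$. Hence
\begin{equation}\label{ProjectiveMetric}
g_B \ := \ \delta_B(Z)^{-\frac{2}{n-1}}\,B(Z\wedge dZ,\,Z\wedge dZ)
\end{equation}
is a well-defined Hermitian metric on $\mathbf{P}^n$.

\subsection*{Proposition 4.1}
The metric $g_B$ is balanced, and its mixed curvature
$\mathcal{C}^{(2)}_{1,(n-1)/2}$ is a function $c_B$ on $\mathbf{P}^n$. If $g_B$ is
K\"ahler, then $c_B$ is constant.

\begin{proof}
In the affine chart $Z=(1,z)$, the components of $Z\wedge dZ$ are Killing forms. By Lemma
2.2, the metric $h := B(Z\wedge dZ,Z\wedge dZ)$ is skew. Taking the $v_i$ to be the
coordinate vectors gives $\det h = \delta_B(Z)$. Thus $g = g_B$ is the metric of Theorem
1.2 with $m=(n-1)/2$ and $\varphi = \frac{2}{n-1}\log\delta_B(Z)$. The same holds in the
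other standard charts. It follows that $\eta=0$ and $c_B = \Delta_g\varphi$.

If $g$ is K\"ahler, then $\Ric_g^{(1)} = \Ric_g^{(2)}$. Equations \eqref{Ric1Formula} and
\eqref{Ric2Formula} then give $c_B\,\omega_g = n\sqrt{-1}\,\partial\bar\partial\varphi$,
where $\omega_g$ is the K\"ahler form. Hence $dc_B\wedge\omega_g=0$, and $c_B$ is
constant because $n\geq2$.
\end{proof}

\subsection*{Proof of Theorem 1.3}
Let $e_0,\dots,e_n$ be the standard basis of $\mathbf{C}^{n+1}$. For $\varepsilon\geq0$
and $\xi = \sum_{i<j}\xi_{ij}\,e_i\wedge e_j$, define
$$B(\xi,\xi) \ := \ \sum_{i<j}|\xi_{ij}|^2 + \varepsilon\,|\xi_{01}|^2.$$
The metric $g_B$ depends smoothly on $\varepsilon$, and is the Fubini--Study metric for
$\varepsilon=0$. Fix $\varepsilon>0$, and set
$$N(Z) \ := \ |Z|^2 + \varepsilon\left(|Z_0|^2+|Z_1|^2\right), \hspace{1cm}
D \ := \ \frac{N(Z)}{|Z|^2}.$$
The function $D$ takes every value in $[1,1+\varepsilon]$.

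All of these objects are invariant under $\mathrm{U}(2)\times\mathrm{U}(n-1)$. It
therefore suffices to compute at $Z = \cos\psi\,e_0 + \sin\psi\,e_2$, in the orthonormal
basis
$$v_1 = e_1, \hspace{1cm} v_2 = -\sin\psi\,e_0 + \cos\psi\,e_2, \hspace{1cm}
v_i = e_i \quad (3\leq i\leq n)$$
of $Z^\perp$. The matrix $B(Z\wedge v_i,Z\wedge v_j)$ is
$\operatorname{diag}(D,1,\dots,1)$. By homogeneity,
$\delta_B(Z) = |Z|^{2n-4}N(Z)$ for all $Z$. Hence
$$\varphi \ = \ \frac{2}{n-1}\Big((n-2)\log|Z|^2 + \log N(Z)\Big),$$
and at the chosen point, $g_B = D^{-2/(n-1)}\operatorname{diag}(D,1,\dots,1)$.

In the same basis, the Levi form of $\log|Z|^2$ is the identity. The Levi form of
$\log N$ is $v\mapsto\big(N(Z)N(v)-|N(v,Z)|^2\big)/N(Z)^2$, where $N(\cdot,\cdot)$ is the
Hermitian form associated with $N$. Its diagonal entries are
$$\frac{1+\varepsilon}{D}, \quad \frac{1+\varepsilon}{D^2}, \quad \frac1D, \quad
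\dots, \quad \frac1D.$$
For the second entry, we have used that $N$ has determinant $1+\varepsilon$ on the span
of $e_0$ and $e_2$. Taking the trace with respect to $g_B$, we find
\begin{eqnarray*}
c_B &=& \frac{2D^{\frac{2}{n-1}}}{n-1}\left((n-2)\Big(\frac1D+n-1\Big)
+ \frac{2(1+\varepsilon)}{D^2} + \frac{n-2}{D}\right)\\
&=& D^{\frac{2}{n-1}}\left(2(n-2) + \frac{4(n-2)}{(n-1)D}
+ \frac{4(1+\varepsilon)}{(n-1)D^2}\right).
\end{eqnarray*}
For $n\geq3$, this is a sum of three distinct powers of $D$ with positive coefficients.
It is therefore positive, and it is not constant on $[1,1+\varepsilon]$. By Proposition
4.1, the metric $g_B$ is balanced and not K\"ahler. \hfill $\Box$

\end{document}
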